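\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\bw}{\overline{w}}

\title{Stochastic areas, Cauchy laws and a conformal martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baudoin and Wang that the stochastic area of the Brownian motion on $\CP^n$, divided by $t$, is asymptotically Cauchy with parameter $n$. It uses one It\^o computation and the rotational symmetry of the sphere, and it gives an explicit error bound. The same computation yields their L\'evy area formula on $\CP^n$ and their limit theorems for the area on $\CH^n$ and for windings.
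\end{abstract}

\tableofcontents

\section{Introduction}

The area swept by a planar Brownian path and its winding around a point are the subjects of two classical results, L\'evy's formula \cite{Levy} and Spitzer's law \cite{Spitzer}. On the projective space $\CP^n$ the area obeys a law of Spitzer's type. The purpose of this paper is to derive that law directly, without first computing the distribution of the area.

\medskip
\noindent\textbf{The planar model}
\medskip

Let $Z_t=|Z_t|e^{i\phi_t}$ be a planar Brownian motion started at $1$. For $\lambda\ge0$ the power $Z_t^\lambda$, defined by continuity along the path, is a martingale, so
\[
\E\left(|Z_t|^\lambda e^{i\lambda\phi_t}\right)=1 .
\]
If $\lambda=2a/\ln t$ with $a>0$, scaling shows that $|Z_t|^\lambda\to e^{a}$ in $L^1$. Hence $\E(e^{2ia\phi_t/\ln t})\to e^{-a}$, which is Spitzer's law. We claim no novelty for this observation, which is close in spirit to Durrett's proof by conformal invariance \cite{Durrett}. It is not used below, but it is the pattern we follow: find a bounded or integrable martingale with the right phase, and check that its modulus is asymptotically deterministic.

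\medskip
\noindent\textbf{Stochastic area in $\CP^n$}
\medskip

Baudoin and Wang \cite{BW} introduced the stochastic area $\theta(t)$ of the Brownian motion on $\CP^n$. Their main result about it is that, for every $n\ge1$,
\begin{equation}\label{main}
\frac{\theta(t)}{t}\to\mathcal C_n\quad\text{in distribution as }t\to+\infty,
\end{equation}
where $\mathcal C_a$ denotes the Cauchy law with characteristic function $e^{-a|\lambda|}$. Their proof has four stages. The Brownian motion is lifted through the Hopf fibration. The generator of the lift gives a skew-product representation of $\theta$. A Girsanov transformation, after Yor \cite{Yor}, expresses the characteristic function through a Jacobi heat kernel. Finally, the limit is taken in the expansion of this kernel in Jacobi polynomials. Yor's transform remains the method of the monograph \cite{BDW}, and heat kernel formulas of the same kind are behind the extension to flag manifolds \cite{BDKW}. Demni \cite{Demni} recovers \eqref{main} from a series for the density, obtained by inverting the formula of \cite{BW}.

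Our proof needs none of the four stages. Let $r(t)$ be the distance from the starting point. We show that $-\ln\cos r(t)-nt+i\theta(t)$ is a conformal local martingale (Theorem \ref{conformal}), which gives at once
\[
\E\left((\cos r(t))^\lambda e^{i\lambda\theta(t)}\right)=e^{-n\lambda t},\qquad\lambda\ge0 .
\]
When $\lambda$ is replaced by $\lambda/t$, the factor $(\cos r(t))^{\lambda/t}$ tends to $1$ by a symmetry argument (Lemma \ref{tight}), and \eqref{main} follows with an error of order $1/t$ (Theorem \ref{limit}). The complete proof occupies Sections \ref{sec-mart} and \ref{sec-limit}. In Section \ref{sec-cond} we also deduce the conditional L\'evy formula of \cite{BW}, by comparing moments.

Several ingredients have antecedents. The weight $e^{n\lambda t}(\cos r)^\lambda$ occurs in the Girsanov density of \cite{BW}. For integers $k\ge 0$, the functions $(\cos r)^ke^{ik\theta}$ are among the eigenfunctions in the expansion of the subelliptic heat kernel of the sphere \cite{BW13}. Baudoin and Reber \cite{BR} show that on a K\"ahler manifold the line integral of $d^c\Phi$ is a local martingale, and compute its bracket. The simplification here comes from keeping the potential $\Phi$ and the area together in one complex martingale, so that no change of measure has to be made or undone.

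\medskip
\noindent\textbf{Stochastic area in $\CH^n$ and winding numbers}
\medskip

Sections \ref{sec-hyp} and \ref{sec-wind} apply the same martingale to the three other long-time limit theorems of \cite{BW}: the Gaussian limit for the area on $\CH^n$, and the Cauchy limits for windings on $\CP^1$ and $\CH^1$. For windings on general compact surfaces see \cite{Franchi,Watanabe}. We do not revisit the exact formulas of \cite{BW} on $\CH^n$, nor its results on Berger spheres.

\section{Stochastic areas in $\CP^n$}

\subsection{Stochastic area and a conformal martingale}\label{sec-mart}

Let $z(t)$ be a Brownian motion on the unit sphere $\bS^{2n+1}\subset\mathbb C^{n+1}$, started at $(0,\dots,0,1)$. The Brownian motion on $\CP^n$ started at $0$ is its projection, which in the affine chart reads $w_j(t)=z_j(t)/z_{n+1}(t)$, $1\le j\le n$. It never leaves this chart (see Remark \ref{polar}). Put
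\[
K=1+|w|^2,\qquad r=\arctan|w|,\qquad \rho=\tfrac12\ln K,
\]
so that $e^{-\rho}=\cos r=|z_{n+1}|$. The generator of $w$ is half of the Fubini--Study Laplacian,
\[
\tfrac12\Delta=2K\sum_{j,k=1}^n(\delta_{jk}+w_j\bw_k)\frac{\partial^2}{\partial w_j\partial\bw_k}.
\]
In other words, the $w_j$ are continuous local martingales with brackets
\begin{equation}\label{brackets}
dw_j\,dw_k=0,\qquad dw_j\,d\bw_k=2K(\delta_{jk}+w_j\bw_k)\,dt .
\end{equation}

\begin{definition}[\cite{BW}]\label{def}
The stochastic area of $w$ is the Stratonovich integral
\[
\theta(t)=\int_{w[0,t]}\alpha,\qquad
\alpha=\frac{i}{2K}\sum_{j=1}^n(w_j\,d\bw_j-\bw_j\,dw_j).
\]
\end{definition}

Recall that a continuous complex local martingale $N$ is called conformal if $dN\,dN=0$. By It\^o's formula, entire functions of $N$, or of $\overline N$, are then local martingales.

\begin{theorem}\label{conformal}
The process $N(t)=\rho(t)-nt+i\theta(t)$ is a conformal local martingale, and $dN\,d\overline N=2|w|^2dt$.
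\end{theorem}

\begin{proof}
The real and imaginary parts of the one-form $\sum_j\bw_j\,dw_j/K$ are $d\rho$ and $\alpha$. Its Stratonovich integral along $w$ is therefore $\rho(t)+i\theta(t)$. By \eqref{brackets}, this exceeds the It\^o integral by the term with differential
\begin{align*}
\frac12\sum_{j,k}\frac{\partial}{\partial\bw_k}\Big(\frac{\bw_j}{K}\Big)dw_j\,d\bw_k
&=\sum_{j,k}\Big(\delta_{jk}-\frac{\bw_jw_k}{K}\Big)(\delta_{jk}+w_j\bw_k)\,dt\\
&=\Big(n+|w|^2-\frac{|w|^2+|w|^4}{K}\Big)dt=n\,dt .
\end{align*}
Thus $dN=\sum_j\bw_j\,dw_j/K$ in the It\^o sense. Both brackets of $N$ now follow from \eqref{brackets}.
\end{proof}

\begin{corollary}\label{identity}
For $\lambda\ge0$, the process
\[
M(t)=e^{-\lambda\overline{N}(t)}=e^{n\lambda t}(\cos r(t))^\lambda e^{i\lambda\theta(t)}
\]
is a martingale. In particular,
\begin{equation}\label{key}
\E\left((\cos r(t))^\lambda e^{i\lambda\theta(t)}\right)=e^{-n\lambda t}.
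\end{equation}
\end{corollary}

\begin{proof}
It is a local martingale with $M(0)=1$ and $|M(t)|\le e^{n\lambda t}$.
\end{proof}

\begin{remark}\label{polar}
The computation also confirms that $w$ stays in the chart. It is valid up to the time $\tau_a$ at which $\rho$ first reaches a level $a>0$. Optional stopping gives $a\,\mathbb P(\tau_a\le t)\le\E\rho(t\wedge\tau_a)\le nt$, and so $\tau_a\to\infty$ almost surely as $a\to\infty$.
\end{remark}

\subsection{The Cauchy limit theorem}\label{sec-limit}

It remains to remove the factor $(\cos r(t))^\lambda$ from \eqref{key}. Let $u=(u_1,\dots,u_{2n+1})$ be uniformly distributed on the unit sphere of $\R^{2n+1}$. The density of $u_1$ on $[-1,1]$ is proportional to $(1-s^2)^{n-1}$, hence bounded, so $c_n=-\E\ln|u_1|$ is finite.

\begin{lemma}\label{tight}
For every $t\ge0$, we have $\E\rho(t)\le c_n$.
\end{lemma}

\begin{proof}
Let $V\in\R^{2n+1}$ consist of all the real coordinates of $z(t)$ other than $\mathrm{Re}\,z_{n+1}(t)$, with $V_1=\mathrm{Im}\,z_{n+1}(t)$. Rotations of these coordinates are isometries of $\bS^{2n+1}$ that fix the starting point. Hence $V$ has the law of $|V|u$, with $u$ independent of $V$. Since $|V|\le1$,
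\[
e^{-2\rho(t)}=|z_{n+1}(t)|^2=1-|V|^2+V_1^2\overset{d}{=}1-|V|^2(1-u_1^2)\ge u_1^2 .
\]
Take logarithms and expectations.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{limit}
For all $n\ge1$, $t>0$ and $\lambda\in\R$,
\[
\left|\E\left(e^{i\lambda\theta(t)/t}\right)-e^{-n|\lambda|}\right|\le\frac{c_n|\lambda|}{t}.
\]
In particular, $\theta(t)/t\to\mathcal C_n$ in distribution as $t\to+\infty$.
\end{theorem}

\begin{proof}
By complex conjugation we may assume $\lambda\ge0$. Apply \eqref{key} with $\lambda/t$ in place of $\lambda$, and then Lemma \ref{tight}:
\[
\left|\E\left(e^{i\lambda\theta(t)/t}\right)-e^{-n\lambda}\right|
=\left|\E\left(e^{i\lambda\theta(t)/t}\big(1-e^{-\lambda\rho(t)/t}\big)\right)\right|
\le\frac\lambda t\,\E\rho(t)\le\frac{c_n\lambda}{t}.
\]
L\'evy's continuity theorem gives the convergence.
\end{proof}

\begin{remark}
Since $u_1^2$ has the $\mathrm{Beta}(\frac12,n)$ law, $c_n=1+\frac13+\dots+\frac1{2n-1}$. Also, if $C$ is a standard Cauchy variable independent of $w$, then \eqref{key} is the exact identity
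\[
\theta(t)+\rho(t)\,C\overset{d}{=}nt\,C ,\qquad t\ge0.
\]
\end{remark}

\subsection{The conditional characteristic function}\label{sec-cond}

The martingale $M$ also determines the joint law of $r(t)$ and $\theta(t)$. For $\lambda\ge0$, let $q_t^{n-1,\lambda}(0,r)$ be the Lebesgue density at time $t$ of the Jacobi diffusion on $[0,\pi/2]$ started at $0$, with generator
\[
\mathcal L^{n-1,\lambda}=\frac12\frac{\partial^2}{\partial r^2}+\Big(\big(n-\tfrac12\big)\cot r-\big(\lambda+\tfrac12\big)\tan r\Big)\frac{\partial}{\partial r}.
\]
The following is the L\'evy formula of \cite{BW}.

\begin{theorem}
For $\lambda\ge0$ and $t>0$,
\begin{align*}
\E\left(e^{i\lambda\theta(t)}\mid r(t)=r\right)
&=\E\left(e^{-\frac{\lambda^2}{2}\int_0^t\tan^2r(s)ds}\mid r(t)=r\right)\\
&=\frac{e^{-n\lambda t}}{(\cos r)^\lambda}\,\frac{q_t^{n-1,\lambda}(0,r)}{q_t^{n-1,0}(0,r)} .
\end{align*}
\end{theorem}

\begin{proof}
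Let $X(t)=\rho(t)-nt$. By Theorem \ref{conformal}, $d\langle X\rangle=\tan^2r\,dt$ and $\langle X,\theta\rangle=0$. Let $Y$ be either $M$ or
\[
e^{-\lambda X(t)-\frac{\lambda^2}{2}\langle X\rangle(t)}=e^{n\lambda t}(\cos r(t))^\lambda e^{-\frac{\lambda^2}{2}\int_0^t\tan^2r(s)ds}.
\]
In both cases $Y$ is a martingale with $Y(0)=1$, $|Y(t)|\le e^{n\lambda t}$ and $dY\,dX=-\lambda Y\tan^2r\,dt$. For an integer $k\ge0$, set $f_k=\cos^{2k}r=e^{-2k(X+nt)}$. By It\^o's formula, the drift of $Yf_k$ for $k\ge1$ is $Y$ times
\[
\big(2k(k+\lambda)\tan^2r-2kn\big)f_k=2k(k+\lambda)f_{k-1}-2k(k+\lambda+n)f_k .
\]
All terms are bounded on bounded time intervals. Hence the functions $m_k(t)=\E\big(Y(t)f_k(r(t))\big)$ satisfy $m_0\equiv1$ and
\[
m_k'=2k(k+\lambda)m_{k-1}-2k(k+\lambda+n)m_k,\qquad m_k(0)=1 .
\]
Direct differentiation gives $\mathcal L^{n-1,\lambda}f_k=\big(2k(k+\lambda)\tan^2r-2kn\big)f_k$ as well. By Dynkin's formula, the integrals $\int f_k(r)\,q_t^{n-1,\lambda}(0,r)\,dr$ solve the same triangular system, so they equal $m_k(t)$. The $f_k$ span a dense subspace of $C([0,\pi/2])$, and therefore
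\[
\E\big(Y(t);\,r(t)\in dr\big)=q_t^{n-1,\lambda}(0,r)\,dr .
\]
The case $\lambda=0$ identifies the density of $r(t)$. Dividing by it gives the result, for each of the two choices of $Y$.
\end{proof}

\section{Stochastic areas in $\CH^n$}\label{sec-hyp}

We view $\CH^n$ as the unit ball of $\mathbb C^n$, and now put
\[
K=1-|w|^2,\qquad |w|=\tanh r,\qquad\rho=-\tfrac12\ln K .
\]
The Brownian motion has infinite lifetime, and its coordinates are local martingales with
\[
dw_j\,dw_k=0,\qquad dw_j\,d\bw_k=2K(\delta_{jk}-w_j\bw_k)\,dt .
\]
The area $\theta$ is given by Definition \ref{def} with this $K$. Again $\sum_j\bw_j\,dw_j/K=d\rho+i\alpha$, and the It\^o correction is
\[
\sum_{j,k}\Big(\delta_{jk}+\frac{\bw_jw_k}{K}\Big)(\delta_{jk}-w_j\bw_k)\,dt=n\,dt .
\]
So Theorem \ref{conformal} holds as stated. In both geometries it holds for any starting point in the chart, with $N(0)=\rho(0)$. The next proof is the usual martingale central limit argument, as in \cite{BR}.

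\begin{theorem}\label{gauss}
On $\CH^n$, as $t\to+\infty$, we have $|w(t)|\to1$ almost surely and $\theta(t)/\sqrt t\to\mathcal N(0,1)$ in distribution.
\end{theorem}

\begin{proof}
The local martingales $\rho(t)-nt$ and $\theta(t)$ both have bracket $A(t)=\int_0^t|w(s)|^2ds\le t$. The strong law for martingales gives $\rho(t)/t\to n$. Hence $|w(t)|\to1$ and $A(t)/t\to1$ almost surely. For $\lambda\in\R$, the local martingale $e^{i\lambda\theta+\lambda^2A/2}$ is bounded on bounded time intervals, so it has mean one. Replacing $\lambda$ by $\lambda/\sqrt t$,
\[
\E\left(e^{i\lambda\theta(t)/\sqrt t}\,e^{\lambda^2A(t)/2t}\right)=1 .
\]
The second factor converges boundedly to $e^{\lambda^2/2}$, which proves the claim.
\end{proof}

\section{Winding numbers}\label{sec-wind}

Let $n=1$, and start $w$ at a point $w_0\ne0$, which we may take real and positive. In both geometries $w$ is a time-changed planar Brownian motion, so it avoids $0$. Write $\log w(t)=\ln|w(t)|+i\phi(t)$, with $\phi$ continuous and $\phi(0)=0$. Then $d\log w=dw/w$, so $\log w$ is a conformal local martingale. As before, it suffices to consider $\lambda>0$.

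\subsection{Windings in $\CP^1$}

\begin{theorem}
On $\CP^1$, $\phi(t)/t\to\mathcal C_2$ in distribution as $t\to+\infty$.
\end{theorem}

\begin{proof}
Let $g(w)=|w|/(1+|w|^2)\le1$ and
\[
S=\log w-N-\overline N=\ln g(w)+2t+i\phi .
\]
Then $dS=(dw/w-w\,d\bw)/K$, and \eqref{brackets} gives $dS\,dS=-4\,dt$. Thus $e^{\lambda S+2\lambda^2t}$ is a local martingale. It is bounded on bounded time intervals, so
\[
\E\left(g(w(t))^\lambda e^{i\lambda\phi(t)}\right)=g(w_0)^\lambda e^{-2\lambda(1+\lambda)t}.
\]
With $\lambda/t$ in place of $\lambda$, the right-hand side tends to $e^{-2\lambda}$. Since $\CP^1$ is compact, its heat kernel is bounded by a constant $b$ for $t\ge1$. As $g>0$ almost everywhere,
\[
\E\left(1-g(w(t))^{\lambda/t}\right)\le b\int_{\CP^1}\big(1-g^{\lambda/t}\big)\,d\mathrm{vol}\to0 .
\]
Therefore $\E(e^{i\lambda\phi(t)/t})\to e^{-2\lambda}$.
\end{proof}

\subsection{Windings in $\CH^1$}

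\begin{theorem}
On $\CH^1$, if $w_0=\tanh r_0$, then $\phi(t)\to\mathcal C_{\ln\coth r_0}$ in distribution as $t\to+\infty$.
\end{theorem}

\begin{proof}
The local martingale $e^{\lambda\log w}$ is bounded by $1$, so
\[
\E\left(|w(t)|^\lambda e^{i\lambda\phi(t)}\right)=(\tanh r_0)^\lambda .
\]
By Theorem \ref{gauss}, $|w(t)|\to1$. Hence $\E(e^{i\lambda\phi(t)})\to(\tanh r_0)^\lambda$.
\end{proof}

\end{document}
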